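\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\ov}{\overline}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title{Index Sets of Free Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{free structure} is the free algebra of countably infinite rank in a variety, or a field of rational functions in countably many variables. We show that when such a structure has a solvable word problem, the arithmetical complexity of its index set matches that of its optimal Scott sentence to within one quantifier. For $n\geq3$, if there is a $\Pi_n$ Scott sentence, then the index set is $\Pi^0_{n+1}$. If there is none, then the index set is $\Pi^0_{n+1}$-hard. Above level $3$, the match is exact when the existential diagram is decidable. Every finite level above $3$ occurs for a finitely based variety. As applications, we show that the field $\mathbb{Q}(x_0,x_1,\ldots)$ and the ring $\mathbb{Z}[x_0,x_1,\ldots]$ have $\Pi^0_4$-hard index sets and no $\Sigma_4$ Scott sentences, and that the index set of the free Lie algebra is $m$-complete $\Pi^0_4$. For the field, we use Ch\^atelet surfaces.
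\end{abstract}

\section{Introduction}

There are two standard ways to measure how hard it is to recognize a computable structure $\mathcal{A}$. We may locate its \emph{index set} $I(\mathcal{A})$, consisting of the indices of its computable copies, in the arithmetical hierarchy. Or we may look for the simplest \emph{Scott sentence}, a sentence of $L_{\omega_1\omega}$ having $\mathcal{A}$ as its only countable model, up to isomorphism. Below, $\Sigma_n$ and $\Pi_n$ formulas are infinitary, and they need not be computable unless we say so. A set is \emph{$\Gamma$-hard} if every set in $\Gamma$ is $m$-reducible to it.

Calvert, Harizanov, Knight, and Miller \cite{CHKM} proposed the thesis that the two measures agree, and they confirmed it for several familiar kinds of structures. For arbitrary structures the thesis is false, as Knight and McCoy \cite{KM} showed, and the failure can be extreme. Turetsky \cite{T} built a computably categorical structure of noncomputable Scott rank. Its index set is $\Sigma^0_3$, although it has no Scott sentence at any computable level. Also, an optimal Scott sentence may be far from computable; see \cite{ACH} and \cite{AGZ}.

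For structures arising in algebra, the thesis has been checked case by case. For the free group of infinite rank, Carson et al.\ \cite{C} found a computable $\Pi_4$ Scott sentence, and McCoy and Wallbaum \cite{MW} proved $\Pi^0_4$-hardness. Here we treat the free algebras of all varieties at once, together with the purely transcendental fields.

\begin{dfn}
Let $X=\{x_0,x_1,\ldots\}$. A \emph{free structure} $\F$ is one of the following.
\begin{enumerate}
\item The free algebra on $X$ in a nontrivial variety with a countable language. It is \emph{effective} if the language is computable and the equational theory is decidable.
\item The field $k(X)$, for a countable field $k$, with constants for the elements of $k$ and a symbol for inverse (where $0^{-1}=0$). It is \emph{effective} if $k$ is computable.
\end{enumerate}
A \emph{basis} of a copy of $\F$ is the image of $X$ under an isomorphism.
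\end{dfn}

We identify an effective $\F$ with its computable presentation by terms. Here is the main result.

\begin{thm}\label{main}
Let $\F$ be a free structure, and let $n\geq3$.
\begin{enumerate}
\item Suppose $\F$ has a $\Pi_n$ Scott sentence. If $\F$ is effective, then it has one that is computable relative to the existential diagram of $\F$, so $I(\F)$ is $\Pi^0_{n+1}$.
\item Suppose $\F$ has no $\Pi_n$ Scott sentence. Then it has no $\Sigma_{n+1}$ Scott sentence. If $\F$ is effective, then $I(\F)$ is $\Pi^0_{n+1}$-hard, and some computable copy of $\F$ has no $\Sigma^0_{n-1}$ basis.
\end{enumerate}
\end{thm}

The hardness in Part 2 requires no oracle, and no decidability beyond the word problem. The following form of the thesis is immediate.

\begin{cor}
Let $\F$ be an effective free structure.
\begin{enumerate}
\item $I(\F)$ is arithmetical iff $\F$ has a $\Pi_n$ Scott sentence for some finite $n$.
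\item If the least such $n$ is at least $4$, then that sentence is optimal, and $I(\F)$ is $\Pi^0_n$-hard and $\Pi^0_{n+1}$. If, moreover, the existential diagram is decidable, then $I(\F)$ is $m$-complete $\Pi^0_n$.
\end{enumerate}
\end{cor}

The proof gives an algebraic test for the level. We apply the test to obtain the following.

\begin{thm}\label{apps}
\mbox{}
\begin{enumerate}
\item For every computable field $k$, the field $k(X)$ has no $\Sigma_4$ Scott sentence, and its index set is $\Pi^0_4$-hard. Some computable copy has no $\Sigma^0_2$ pure transcendence basis.
\item The same conclusions hold, with bases as defined above, for the polynomial ring and the free associative algebra on $X$ over any nonzero computable commutative ring.
\item For the free Lie algebra on $X$ over a computable field, the index set is $m$-complete $\Pi^0_4$.
\item For each $n\geq4$, there is a finitely based variety whose free algebra is effective and has $m$-complete $\Pi^0_n$ index set.
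\item There is an effective free module with a $\Pi_3$ Scott sentence and an $m$-complete $\Pi^0_4$ index set.
\end{enumerate}
\end{thm}

Part 5 shows that the extra quantifier in Theorem \ref{main}(1) cannot always be removed. When $k$ is a prime field, the constants and the inverse are existentially definable, so Part 1 holds in the language of rings. As far as we know, the only lower bound previously available for $\mathbb{Q}(X)$ was $\Pi^0_3$, which comes from transcendence degree. We do not determine the exact level in Parts 1 and 2. In Section \ref{further}, we relate the level for fields to a question in birational geometry. We also do not treat transfinite levels.

We mention some further related work. The passage from definitions of orbits to Scott sentences is standard \cite{M}, \cite{AKM}. Harrison-Trainor and Ho \cite{HH} used existentially closed copies of a structure inside itself to find optimal Scott sentences for finitely generated structures. Chains of free subalgebras that fail to be free factors underlie the work of Eklof and Mekler \cite{EM} on almost free algebras. The first step of our Lemma \ref{chain} is the method used for vector spaces and real closed fields in \cite{CHKM}, and its iteration is in the spirit of Ash and Knight \cite{AK}.

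Section 2 describes the algebraic test. Theorem \ref{main} is proved in Sections 3 and 4. Fields are considered in Section 5, rings and Lie algebras in Section 6, and the last two parts of Theorem \ref{apps} in Section 7.

\section{Substitutions}

Fix a free structure $\F$. For $m\geq1$, let $\F_m$ be the substructure generated by $\ov x_m=(x_0,\ldots,x_{m-1})$. A \emph{map} is a homomorphism $\varphi:\F_m\to\F_l$, with $l$ specified. It is given by the tuple $\varphi(\ov x_m)$. This tuple is arbitrary in the case of a variety, and algebraically independent in the case of a field.

We write $\widehat\varphi$ for the endomorphism of $\F$ that extends $\varphi$ and sends $x_{m+j}$ to $x_{l+j}$ for all $j$. Endomorphisms of this form are called \emph{substitutions}. The same substitution also arises from its restriction $\F_{m+j}\to\F_{l+j}$, for any $j$, and $\widehat{\psi\varphi}=\widehat\psi\widehat\varphi$. So, the substitutions form a monoid. If $\F$ is effective, then we can list the substitutions, compose them, and test them for equality. (For fields, algebraic independence of rational functions is decidable by elimination.)

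A \emph{renaming} is a substitution that takes $X$ injectively into $X$. The finitary permutations of $X$ give renamings, and so do the inclusions $\F_m\to\F_l$.

\begin{dfn}
A monoid $\E$ of substitutions is \emph{closed} if it contains the renamings and, for all substitutions $\varphi,\psi,\chi$,
\[
\psi\varphi\in\E\ \ \&\ \ \chi\psi\in\E\ \Longrightarrow\ \varphi\in\E.
\]
For closed $\E$, we let $\E_1=\E$ and
\[
\E_{n+1}=\{\varphi:\ \psi\varphi\text{ is a renaming for some }\psi\in\E_n\}.
\]
\end{dfn}

Thus, a member of $\E_{n+1}$ can be undone by a member of $\E_n$, at the cost of some extra generators.

Let $\G$ be the set of substitutions $\varphi$ such that every tuple $\ov a$ satisfies the same finitary existential formulas in $\F$ as $\varphi(\ov a)$. Renamings are in $\G$, since they agree with automorphisms on finite sets. If $\psi\varphi\in\G$ and $\psi$ is an embedding, then $\varphi\in\G$, since embeddings preserve existential formulas. It follows that $\G$ is closed. We will show that $\F$ has a $\Pi_{n+2}$ Scott sentence iff $\G_n=\G_{n+1}$.

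\begin{lem}\label{monoid}
Let $\E$ be closed, and let $n\geq1$.
\begin{enumerate}
\item $\E_n$ is a monoid containing the renamings, and $\E_{n+1}\subseteq\E_n$.
\item For $\varphi\in\E_{n+1}$ and any $N$, there is $\psi\in\E_n$ such that $\psi\varphi$ is a renaming that fixes $\F_N$ pointwise.
\item If $(\varphi_i)_{i\in\omega}$ are substitutions with $\varphi_{i+1}\varphi_i\in\E_n$ for all $i$, then all $\varphi_i$ are in $\E_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For 1, taking $\chi$ to be the identity gives $\E_2\subseteq\E_1$, and the other inclusions follow by induction. Clearly, each $\E_n$ contains the renamings. Suppose $\E_n$ is a monoid, and $\psi_i\varphi_i$ is a renaming with $\psi_i\in\E_n$, for $i=1,2$. Take $l$ so large that $\varphi_1$, $\psi_1$, and $\psi_2\varphi_2$ arise from maps $\F_m\to\F_l$, $\F_l\to\F_p$, and $\F_l\to\F_{l+r}$, respectively. Following $\psi_2$ by a permutation, we may suppose that the last of these maps is the inclusion. Then $\psi_1\psi_2\varphi_2\varphi_1$ agrees with $\psi_1\varphi_1$ on $\F_m$ and sends $x_{m+j}$ to $x_{p+r+j}$. So, it is a renaming, and $\varphi_2\varphi_1\in\E_{n+1}$.

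For 2, follow any witness $\psi$ by a finitary permutation.

For 3, the case $n=1$ holds because $\E$ is closed. Suppose all $\varphi_{i+1}\varphi_i$ are in $\E_{n+1}$. By induction, all $\varphi_i$ are in $\E_n$. Take $\psi\in\E_n$ such that $\psi\varphi_{i+1}\varphi_i$ is a renaming. Since $\psi\varphi_{i+1}\in\E_n$, we have $\varphi_i\in\E_{n+1}$.
\end{proof}

\begin{lem}\label{stable}
If $\ov a\in\F_l$ satisfies in $\F$ all finitary universal formulas true of $\ov x_m$, then $\ov x_m\mapsto\ov a$ gives a map $\varphi:\F_m\to\F_l$ with $\widehat\varphi\in\G$.
\end{lem}

\begin{proof}
The map exists because the two tuples satisfy the same atomic formulas. It is enough to show that every existential formula true of $(\ov a,x_l,\ldots,x_{l+j-1})$ is true of $\ov x_{m+j}$. Suppose $\F\models\theta(\ov a,x_l,\ldots,x_{l+j-1},\ov b)$, where $\theta$ is a conjunction of equations and inequations. Write $\ov a=\ov s(\ov x_l)$ and $\ov b=\ov t(\ov x_N)$, where $N\geq l+j$. Let $\theta^*(v_0,\ldots,v_{N-1})$ be
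\[
\theta(\ov s(v_0,\ldots,v_{l-1}),v_l,\ldots,v_{l+j-1},\ov t(\ov v)).
\]

First, consider a variety. The equations in $\theta^*$ hold of $\ov x_N$, so they are identities. By the hypothesis on $\ov a$, there is a tuple $\ov c$ satisfying $\theta^*$ such that $\ov s(c_0,\ldots,c_{l-1})=\ov x_m$. Replace $c_l,\ldots,c_{l+j-1}$ by distinct generators $\ov y$ that occur in neither $\ov c$ nor $\ov x_m$. The equations still hold. So do the inequations, since an endomorphism takes the new tuple back to $\ov c$. Therefore, $(\ov x_m,\ov y)$ satisfies our existential formula, and then so does $\ov x_{m+j}$.

For a field, we take $\theta$ in the language of rings, and we add to $\theta^*$ the statement that the denominators of $\ov s,\ov t$ are nonzero. The same argument applies, since a polynomial that is nonzero at $\ov c$ is nonzero at the new tuple.
\end{proof}

\begin{lem}\label{auto}
If $\G_n=\G_{n+1}$, then every map $\varphi$ with $\widehat\varphi\in\G_n$ extends to an automorphism of $\F$.
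\end{lem}

\begin{proof}
We choose maps $\varphi_i:\F_{m_i}\to\F_{m_{i+1}}$ with $\widehat\varphi_i\in\G_n$, starting with $\varphi_0=\varphi$. Given $\varphi_i$, take $\psi\in\G_n$ such that $\psi\widehat\varphi_i$ fixes $\F_{m_i}$ pointwise. Let $\varphi_{i+1}$ be the restriction of $\psi$ to $\F_{m_{i+1}}$, with $m_{i+2}>m_i+m_{i+1}$ large. Then $\widehat\varphi_{i+1}$ is the composite of $\psi$ with a renaming, so it is in $\G_n$. Each $\varphi_{i+1}\varphi_i$ is an inclusion, so $\varphi_{i+2}$ extends $\varphi_i$. The endomorphisms $\bigcup_i\varphi_{2i}$ and $\bigcup_i\varphi_{2i+1}$ are inverse to each other.
\end{proof}

\section{Scott sentences}

We use a single symbol for a family of formulas, one for each length of the tuple of variables. Let $\ind(\ov u)$ be the conjunction of all atomic and negated atomic formulas true of $\ov x_m$, where $m$ is the length of $\ov u$. Tuples satisfying it are \emph{independent}. For effective $\F$, this formula is computable $\Pi_1$. A structure is a copy of $\F$ iff it is generated by an infinite sequence whose initial segments are independent.

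\begin{lem}\label{scott}
Suppose that the orbits of the tuples $\ov x_m$ are defined in $\F$ by $\Pi_n$ formulas $\gamma$, where $n\geq1$. Then $\F$ has a $\Pi_{n+2}$ Scott sentence. If $\F$ is effective and the formulas are uniformly computable relative to an oracle, then so is the sentence.
\end{lem}

\begin{proof}
We take the conjunction of $(\exists u)\,\gamma(u)$ with the sentences
\[
(\forall\ov u)\,\Big[\gamma(\ov u)\to\Big(\ind(\ov u)\ \&\ (\forall v)\bigvee_{\ov w,t}(\exists\ov w)\,[\gamma(\ov u,\ov w)\ \&\ v=t(\ov u,\ov w)]\Big)\Big],
\]
where $\ov w$ is nonempty and $t$ ranges over terms. This is true in $\F$. In any countable model, it lets us build an infinite independent generating sequence.
\end{proof}

\begin{prop}\label{upper}
If $n\geq1$ and $\G_n=\G_{n+1}$, then $\F$ has a $\Pi_{n+2}$ Scott sentence. If $\F$ is effective, then the sentence is computable relative to the existential diagram.
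\end{prop}

\begin{proof}
For odd $i\leq n$, and also for $i=n$, we find $\Pi_i$ formulas $\gamma_i$ that are true of the tuples $\ov x_m$, imply independence, and satisfy the following.
\begin{quote}
$(*)$ If $\varphi:\F_m\to\F_l$ is a map and $\F\models\gamma_i(\varphi(\ov x_m))$, then $\widehat\varphi\in\G_i$.
\end{quote}
By Lemma \ref{auto}, $\gamma_n$ then defines the orbits, and Lemma \ref{scott} applies.

Let $\gamma_1$ be the conjunction of the finitary universal formulas true of $\ov x_m$. It is computable relative to the existential diagram, and it satisfies $(*)$ by Lemma \ref{stable}. Given $\gamma_i$, let $\gamma_{i+2}(\ov u)$ be
\[
\bigwedge_{\ov v}(\forall\ov v)\bigvee_{\ov w,\ov t}(\exists\ov w)\,[\gamma_i(\ov u,\ov w)\ \&\ \ov v=\ov t(\ov u,\ov w)].
\]
To check $(*)$, take $\ov u=\varphi(\ov x_m)$ and $\ov v=\ov x_l$. The resulting tuple $(\ov u,\ov w)$ gives a map $\chi:\F_{m+j}\to\F_{l'}$ whose range includes $\F_l$, with $\widehat\chi\in\G_i$. Let $\psi:\F_l\to\F_{m+j}$ be the restriction of $\chi^{-1}$. Both $\chi\psi$ and $\psi\varphi$ are inclusions. Therefore, $\widehat\psi\in\G_{i+1}$ and $\widehat\varphi\in\G_{i+2}$.

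If $n$ is even, let $\gamma_n(\ov u)$ be
\[
\ind(\ov u)\ \&\ \bigwedge_{l}\ \bigwedge_{\varphi:\F_m\to\F_l}(\forall\ov v)\,\big[(\ov u=\ov t_\varphi(\ov v)\ \&\ \gamma_{n-1}(\ov v))\to\text{``}\widehat\varphi\in\G_n\text{''}\big],
\]
where $\ov t_\varphi$ is a tuple of terms with $\varphi(\ov x_m)=\ov t_\varphi(\ov x_l)$. Taking $\ov v=\ov x_l$ gives $(*)$. To see that $\gamma_n$ is true of $\ov x_m$, suppose $\ov v$ satisfies the hypothesis of the implication. Then $\ov x_l\mapsto\ov v$ gives a map $\psi$ such that $\widehat\psi\in\G_{n-1}$ and $\psi\varphi$ is an inclusion. So, $\widehat\varphi\in\G_n$.

It remains to show that for effective $\F$, the set $\G_n$ is c.e. The condition in quotation marks is then a c.e.\ disjunction of truth values. We claim that $\sigma_0\in\G_n$ iff there are substitutions $\sigma_1,\ldots,\sigma_{n+1}$ with each $\sigma_{i+1}\sigma_i$ a renaming. For $\sigma_0\in\G_n$, these exist because $\G_n=\G_{n+1}$. Conversely, if they exist, then $\sigma_n$ is an embedding, so $\sigma_{n-1}\in\G_1$, and hence $\sigma_0\in\G_n$.
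\end{proof}

\section{Hardness}

\begin{prop}\label{hard}
If $\F$ is effective, $n\geq1$, and $\G_n\neq\G_{n+1}$, then $I(\F)$ is $\Pi^0_{n+3}$-hard.
\end{prop}

We have no effective listing of $\G_n$. However, a single member of $\G_n-\G_{n+1}$ can be used anywhere in $\F$, and finitely many substitutions suffice to undo it. This is why no oracle is needed.

A \emph{chain} is a sequence $(\varphi_i)_{i\in\omega}$ of members of $\G$. Its \emph{limit} is the direct limit of
\[
\F\xrightarrow{\ \varphi_0\ }\F\xrightarrow{\ \varphi_1\ }\F\longrightarrow\cdots.
\]
We refer to the domain of $\varphi_i$ as \emph{copy $i$}. We use the following lemma.

\begin{lem}\label{chain}
Suppose $\F$ is effective, and $\E\subseteq\G$ is closed and c.e. From an index for a $\emptyset^{(n)}$-computable chain in $\E_n$, we can effectively find an index for a computable copy of its limit.
\end{lem}

\begin{proof}
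All of the sets $\E_j$ are c.e. Suppose $(\varphi_i)_{i\in\omega}$ is a $Z'$-computable chain in $\E_j$. We have $Z$-computable guesses $g(i,t)\in\E_j$ with $\lim_tg(i,t)=\varphi_i$. We keep a finite sequence of substitutions, the \emph{stack}, which is empty at time $0$. Say the stack at time $t$ is $(\sigma_0,\ldots,\sigma_{h-1})$. If $\sigma_i=g(i,t)$ for all $i<h$, then we \emph{push} $g(h,t)$; that is, we append it. Otherwise, we \emph{pop} the last entry.

By induction on $i$, there is a least time $a_i$ from which on the stack always begins with $(\varphi_0,\ldots,\varphi_{i-1})$. It is equal to this sequence at times $a_i$ and $a_{i+1}-1$, and at the latter time we push $\varphi_i$. Call an interval of times $[u,t]$ \emph{balanced} if the stack is the same at $u$ and $t$, and is never shorter in between.

\medskip
\noindent\textbf{Step 1}: If $j=1$ and $Z=\emptyset$, then the limit has a computable copy.

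\medskip
At time $t$, we have a finite partial $1-1$ function $p_t$ from $\omega$ to $\F$, and a finite set $D_t$ of atomic and negated atomic sentences, with constants in the domain of $p_t$, that $p_t$ makes true. Both are empty at first. We maintain $p_u\subseteq p_t$ for balanced $[u,t]$.

If we push $\sigma$ at time $t$, let $p=\sigma p_t$. If we pop an entry $\sigma$ that was pushed at time $u$, then $[u+1,t]$ is balanced, so $p_t\supseteq\sigma p_u$. Since $\sigma\in\G$, there is a $1-1$ function $p\supseteq p_u$, with the same domain as $p_t$, that makes $D_t$ true. We find one by searching.

In either case, we extend $p$ to $p_{t+1}$, putting $t$ in the domain. We put in the range the images of the first $t$ elements of $\F$ under the composite of each final segment of the new stack, including the empty one. We extend $D_t$ to $D_{t+1}$ by deciding, according to $p_{t+1}$, those of the first $t$ atomic sentences whose constants are in the domain.

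Now, $p_{a_{i+1}}\supseteq\varphi_ip_{a_i}$. Regarding $p_{a_i}$ as a function into copy $i$, we obtain a bijection from $\omega$ onto the limit. The induced structure on $\omega$ has atomic diagram $\bigcup_tD_t$, so it is computable.

\medskip
\noindent\textbf{Step 2}: If $j>1$, then some $Z$-computable chain $(\theta_t)_{t\in\omega}$ in $\E_{j-1}$ has the same limit, up to isomorphism.

\medskip
At time $t$, we first choose a number $N_t$. We require that $N_t>N_{t-1}$ and that $\F_{N_t}$ include $\theta_{t-1}(\F_{N_{t-1}})$, if $t>0$. We also require that it include the image of $\F_{t+1}$ under the composite of each final segment of the stack, and of each final segment of $(\theta_0,\ldots,\theta_{t-1})$.

If we push $\sigma$, let $\theta_t=\sigma$. If we pop an entry $\sigma$ that was pushed at time $u$, we search for $\theta_t\in\E_{j-1}$ such that $\theta_t\sigma$ fixes $\F_{N_u}$ pointwise. This exists by Lemma \ref{monoid}.

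If $[u,t]$ is balanced, then $\theta_{t-1}\cdots\theta_u$ fixes $\F_{N_u}$ pointwise. To see this, we use induction on $t-u$. If the interval splits into two shorter balanced intervals, we use the fact that $N_t$ increases. Otherwise, it consists of a push of some $\sigma$, a balanced interval, and the matching pop. The middle part fixes $\F_{N_{u+1}}\supseteq\sigma(\F_{N_u})$, and the pop undoes the push on $\F_{N_u}$.

It follows that $\theta_{a_{i+1}-1}\cdots\theta_{a_i}$ agrees with $\varphi_i$ on $\F_{N_{a_i}}$. Thus, the structures $\F_{N_{a_i}}$, connected by the restrictions of the $\varphi_i$, form a subsystem of both chains. By the choice of the numbers $N_t$, this subsystem exhausts both limits.

\medskip
Both steps are uniform. We apply Step 2 $n-1$ times, and then Step 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hard}]
Fix a map $\tau:\F_d\to\F_l$ with $\widehat\tau\in\G_n-\G_{n+1}$. Let $\sigma_n=\widehat\tau$, and for $1\leq i<n$, choose $\sigma_i\in\G_i$ such that $\sigma_i\sigma_{i+1}$ is a renaming. Let $\E$ be the least closed monoid containing $\sigma_1$. It is generated by effective finitary rules, so it is c.e. We have $\E_n\subseteq\G_n$ and $\widehat\tau\in\E_n$.

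Let $S$ be $\Pi^0_{n+3}$. Since $S$ is $\Pi^0_3$ relative to $\emptyset^{(n)}$, for each $\nu$ we have a sequence of numbers $(e_s)_{s\in\omega}$, $\emptyset^{(n)}$-computable uniformly in $\nu$, such that
\[
\nu\in S\ \text{ iff }\ \lim\nolimits_se_s=\infty.
\]
By Lemma \ref{chain}, it is enough to build, uniformly, a $\emptyset^{(n)}$-computable chain $(\varphi_s)_{s\in\omega}$ in $\E_n$ whose limit $\Lm$ is a copy of $\F$ iff $\nu\in S$.

We list the pairs $(u,\ov a)$, where $\ov a$ is a $d$-tuple in copy $u$, so that each pair occurs infinitely often. We also keep markers $r_0<r_1<\cdots$, starting with $r_i=i+1$.

At stage $s$, say $e_s=e$, and this is the $j$th occurrence of $e$. Take the $j$th pair $(u,\ov a)$. If $u\leq s$, let $\ov a_s$ be the image of $\ov a$ in copy $s$. We ask whether there exist $\varphi\in\E_n$ and a renaming $\rho$ such that
\begin{equation}\label{act}
\varphi\text{ fixes }\F_{r_e}\text{ pointwise, and }\ \varphi(\ov a_s)=\rho\tau(\ov x_d).
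\end{equation}
This question is $\Sigma^0_1$, so the oracle answers it. If the answer is positive, let $\varphi_s$ be such a $\varphi$. If it is negative, or if $u>s$, let $\varphi_s$ be the identity. Then take $N\geq r_e$ such that $\F_N$, in copy $s+1$, includes the image of $\F_{s+1}$ from each earlier copy. For all $i>e$, we reset $r_i$ to $N+i$.

\medskip
Suppose $\nu\in S$. Each $x_j$ is fixed by all but finitely many $\varphi_s$, so it determines an element $x^*_j$ of $\Lm$. These elements are independent. Any element of $\Lm$ comes from $\F_{s+1}$ in some copy $u\leq s$, for some $s$. Let $i=e_s+1$. At the last stage $t\geq s$ with $e_t<i$, the marker $r_i$ is set so that the image of our element lies in $\F_{r_i}$. All later substitutions fix $\F_{r_i}$ pointwise. Therefore, the $x_j^*$ generate $\Lm$, and $\Lm\cong\F$.

\medskip
Suppose $\nu\notin S$, and let $e=\liminf_se_s$. From some stage $s_0$ on, $r_e$ has a constant value $r$, and all $\varphi_s$ fix $\F_r$ pointwise. So, we have elements $x_0^*,\ldots,x_{r-1}^*$ of $\Lm$, as above. Assume, toward a contradiction, that $\Lm$ has a basis $\{z_0,z_1,\ldots\}$.

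Choose a fast-growing sequence of numbers $m_s\geq r$, and let $M_s\subseteq\Lm$ be the image of $\F_{m_s}$ from copy $s$. We can arrange that $\bigcup_sM_s=\Lm$, that $\varphi_s$ arises from a map $\F_{m_s}\to\F_m$ with $m\leq m_{s+1}$, and that $\ov a_s\in\F_{m_s}$ when it is defined. We can also arrange that $\rho(\F_l)\subseteq\F_{m_{s+1}}$ when (\ref{act}) is used at stage $s$. We identify $M_s$ with $\F_{m_s}$. Similarly, if $E$ is generated by a list of $q$ distinct $z_i$'s, we identify $E$ with $\F_q$. Each inclusion between these substructures is then a map, and it gives a substitution.

\medskip
\noindent\textbf{Claim}: All inclusions $M_s\subseteq E$ and $E\subseteq M_s$ give substitutions in $\E_n$.

\medskip
Such an inclusion begins an infinite increasing sequence of substructures in which the two kinds alternate. The composite of two consecutive inclusions gives either a renaming, or a composite of renamings and $\varphi_t$'s. So, the claim follows from Lemma \ref{monoid}(3).

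Take $q$ such that $E=\langle z_0,\ldots,z_{q-1}\rangle$ contains $x_0^*,\ldots,x_{r-1}^*$. There is a stage $s\geq s_0$ with $e_s=e$ at which $\ov a_s$ represents $\ov z=(z_q,\ldots,z_{q+d-1})$. We show that (\ref{act}) can be satisfied at this stage. Take $q'\geq q+d$ and $s'\geq s$ such that
\[
M_s\subseteq\langle z_0,\ldots,z_{q'-1}\rangle\quad\text{and}\quad E\subseteq M_{s'}.
\]
Let $\alpha$ and $\kappa$, respectively, be the substitutions given by these inclusions. Let $\tau'$ be the substitution that fixes $\F_q$ and acts on $x_q,x_{q+1},\ldots$ as $\widehat\tau$ acts on $x_0,x_1,\ldots$. It is obtained by composing $\widehat\tau$ on both sides with finitary permutations. Therefore, $\varphi=\kappa\tau'\alpha$ is in $\E_n$.

For $i<r$, the element $\alpha(x_i)$ lies in $\F_q$, so $\tau'$ fixes it, and $\kappa$ takes it back to $x_i$. Also, $\alpha(\ov a_s)=(x_q,\ldots,x_{q+d-1})$, and $\kappa$ takes $x_q,x_{q+1},\ldots$ to distinct generators. Hence, $\varphi$ satisfies (\ref{act}).

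It follows that $\varphi_s(\ov a_s)=\rho\tau(\ov x_d)$ for some renaming $\rho$. Take $E'\supseteq M_{s+1}$, generated by a list of $z_i$'s that begins with $\ov z$. Let $\psi$ be the map $\F_l\to M_{s+1}\subseteq E'$, where the first arrow is given by $\rho$. By the claim, $\widehat\psi\in\E_n\subseteq\G_n$. Since $\psi\tau$ is an inclusion, $\widehat\tau\in\G_{n+1}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\geq3$, and suppose $\G_{n-2}\neq\G_{n-1}$. If $\F$ had a $\Sigma_{n+1}$ Scott sentence, we could take an oracle $Z$ relative to which $\F$ is effective and the sentence is computable. The set of indices for $Z$-computable copies would be $\Sigma^0_{n+1}(Z)$. This contradicts Proposition \ref{hard}, relativized to $Z$. In particular, there is no $\Pi_n$ Scott sentence. Together with Proposition \ref{upper}, this gives
\begin{equation}\label{test}
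\F\text{ has a }\Pi_n\text{ Scott sentence iff }\G_{n-2}=\G_{n-1}.
\end{equation}

Part 1 now follows from Proposition \ref{upper}, since the existential diagram is c.e. For Part 2, only the statement about bases remains. Given indices for a computable structure and a $\Sigma^0_{n-1}$ set, it is $\Pi^0_n$ to say that the set is infinite, independent, and generating. So, if every computable copy had a $\Sigma^0_{n-1}$ basis, then $I(\F)$ would be $\Sigma^0_{n+1}$, contradicting Proposition \ref{hard}.
\end{proof}

From (\ref{test}) and Lemmas \ref{stable} and \ref{auto}, we obtain the test that we use for the classical structures.

\begin{cor}\label{crit}
Suppose that some tuple satisfies in $\F$ all finitary universal formulas true of $\ov x_m$, but is not part of a basis. Then $\F$ has no $\Sigma_4$ Scott sentence. If $\F$ is effective, then $I(\F)$ is $\Pi^0_4$-hard, and some computable copy has no $\Sigma^0_2$ basis.
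\end{cor}

\section{Rational function fields}

Let $\F=k(X)$, where $k$ has any characteristic. Let $b_1,b_2,b_3,t,y,z$ be six of the generators, and let
\[
f(t)=(1+b_1t)(1+b_2t)(1+b_3t).
\]
We define $a\in\F$ by the equation
\[
y^2+yz+az^2=f(t).
\]
Over $B=k(a,b_1,b_2,b_3)$, this is the equation of a Ch\^atelet surface \cite{Ch}. Such surfaces are classical examples of varieties that are unirational but not stably rational. We prove the two facts that we need. By Corollary \ref{crit}, they give Part 1 of Theorem \ref{apps}.

Let $\theta$ be a root of $\theta^2-\theta+a$. It generates a separable quadratic extension of $B$, and of any purely transcendental extension of $B$. We write $u\mapsto\ov u$ for the conjugation, and $N(u)=u\ov u$ for the norm. Then $N(u_0+u_1\theta)=u_0^2+u_0u_1+au_1^2$.

\begin{lem}
The tuple $(a,b_1,b_2,b_3)$ satisfies all finitary universal formulas true of $\ov x_4$.
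\end{lem}

\begin{proof}
Write $f(t)=1+c_1t+c_2t^2+c_3t^3$. Let $r,s$ be new indeterminates over $B$, and let
\[
u=r+(c_1-2r)\theta,\qquad t'=\frac{N(u)-c_2}{c_3},\qquad w'=(1+t'u)\,\frac{s+\theta}{s+\ov\theta}.
\]
Say $w'=y'+z'\theta$, with $y',z'\in B(r,s)$. Since $u+\ov u=c_1$, we have
\[
y'^2+y'z'+az'^2=N(1+t'u)=1+c_1t'+N(u)t'^2=f(t').
\]
Now, $N(u)=(4a-1)(r^2-c_1r)+ac_1^2$, so $t'$ is transcendental over $B$. Also, $w'$ is transcendental over $B(r)$. It follows that $z'\neq0$, and that $B(t',y',z')$ has transcendence degree $6$ over $k$. Solving for $a$, we see that this field is generated by $b_1,b_2,b_3,t',y',z'$. So, these six elements are algebraically independent.

We therefore have a $k$-embedding of $k(b_1,b_2,b_3,t,y,z)$ into $k(a,b_1,b_2,b_3,r,s)$ that sends $t,y,z$ to $t',y',z'$ and fixes $a$ and the $b_i$. Adding the other generators, we get an embedding of $\F$ into itself that takes $(a,b_1,b_2,b_3)$ to $\ov x_4$. Embeddings preserve existential formulas.
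\end{proof}

\begin{lem}
The field $\F$ is not purely transcendental over $B$.
\end{lem}

\begin{proof}
Suppose $\F=B(T)$, where $T$ is algebraically independent over $B$. Let $H$ be the group $B^*\cdot N(\F(\theta)^*)$, and let $g=(1+b_1t)(1+b_2t)$. We show that $g\in H$, and then that $g\notin H$.

An irreducible polynomial in $B[T]$ either splits over $B(\theta)$ into two conjugate factors, or remains irreducible. In the first case, it lies in $H$. In the second, every norm has even order at it. Write $t=P/Q$, with $P,Q$ coprime in $B[T]$. The polynomials $Q$ and $Q+b_iP$ are pairwise coprime, and $f(t)=Q^{-3}\prod_i(Q+b_iP)$ is a norm. Hence, each $Q+b_iP$ has even order at every irreducible of the second kind. Squares are norms, so $Q+b_iP\in H$. Therefore, $g\in H$.

Say $g=cN(u)$, where $c\in B^*$ and $u\in\F(\theta)$. Let $K=B(t,Y)$, where $Y$ is the set of generators other than our six. Note that $t$ and the elements of $Y$ are algebraically independent over $B$. Let $w=y+z\theta$. Then $\F(\theta)=K(\theta)(w)$, where $w$ is transcendental over $K(\theta)$, and $\ov w=f(t)/w$. So, conjugation preserves the principal ideal domain $R=K(\theta)[w,w^{-1}]$.

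Write $u=p/q$, with $p,q$ coprime in $R$. Since $N(u)=g/c$ is a unit of $R$, we see that $p$ divides $\ov q$, and $q$ divides $\ov p$. Thus, $u=\lambda w^jp/\ov p$ for some $\lambda\in K(\theta)^*$ and $j\in\mathbb{Z}$. It follows that
\[
g=cN(\lambda)f(t)^j.
\]
The polynomials $1+b_it$ remain irreducible in $B(\theta)[t,Y]$, so $N(\lambda)$ has even order at each of them. Comparing orders at $1+b_1t$, we find that $j$ is odd. Comparing orders at $1+b_3t$, we find that $j$ is even.
\end{proof}

\subsection{Further remarks}\label{further}

A variety $V$ over $B$ is \emph{retract rational} if its identity map factors, as a composite of rational maps, through an affine space; see \cite{CS}. Consider the following statement.
\begin{quote}
$(R)$ If $V$ is retract rational over a finitely generated extension $B$ of $k$, then $B(V)(t_0,t_1,\ldots)$ is purely transcendental over $B$.
\end{quote}
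The conclusion holds whenever $V\times W$ is rational for some $W$, as we see by bracketing $V\times W\times V\times W\times\cdots$ in two ways. We do not know whether $(R)$ is true.

If it is, then $k(X)$ has a $\Pi_4$ Scott sentence, which is optimal by the above. Indeed, let $\varphi:\F_m\to\F_l$ have $\widehat\varphi\in\G_2$, and take $\psi\in\G$ such that $\psi\varphi$ fixes $\F_m$ pointwise. Then $\F_m\subseteq\psi(\F_l)\subseteq\F_q$ for some $q$. Any existential formula over $\psi(\F_l)$ true of $x_m,\ldots,x_{q-1}$ has a solution in $\psi(\F)$. By specialization, it has one in the infinite field $\psi(\F_l)$. This gives a rational section, so $\F_l$ is the function field of a retract rational variety over $\varphi(\F_m)$. By $(R)$, the tuple $\varphi(\ov x_m)$ is part of a basis. Interleaving the finite parts of this basis with those of $X$, we get $\widehat\varphi\in\G_3$ from Lemma \ref{monoid}(3). Now, (\ref{test}) applies.

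\section{Rings and Lie algebras}

The next result includes Part 2 of Theorem \ref{apps}.

\begin{prop}
Let $R$ be a nonzero countable commutative ring. Let $\F$ be free in a variety of unital associative $R$-algebras that contains all commutative ones, and suppose $\F$ is graded by degree in $X$. Then the hypothesis of Corollary \ref{crit} holds.
\end{prop}

\begin{proof}
Let $y_1,y_2,z_1,z_2$ be distinct generators, and let $a=y_1z_1+y_2z_2$. We describe an endomorphism by listing the generators that it moves.

The endomorphism $y_1\mapsto(1+y_2)y_1$ preserves the lowest homogeneous component of each element, so it is injective. Composing with translations of $y_1$ and $y_2$, we see that $y_1\mapsto1+y_2y_1$ is injective. It takes $a$ to $z_1+y_2(y_1z_1+z_2)$. This is the image of $z_1$ under the automorphism $z_1\mapsto z_1+y_2z_2$, followed by the automorphism $z_2\mapsto y_1z_1+z_2$. So, every existential formula true of $a$ is true of $x_0$.

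Let $\lambda:\F\to R$ send $X$ to $0$. If $a$ were part of a basis, then $\lambda$ would lift to a homomorphism into $R[\varepsilon]/(\varepsilon^2)$ sending $a$ to $\varepsilon$. However, every lift sends $X$ into $R\varepsilon$, so it sends $a$ to $0$.
\end{proof}

For Lie algebras, the subalgebras of the free algebra are well understood, and we get a matching upper bound.

\begin{prop}
Let $\F$ be the free Lie algebra on $X$ over a computable field $k$. Then $\F$ has a computable $\Pi_4$ Scott sentence, and $I(\F)$ is $m$-complete $\Pi^0_4$.
\end{prop}

\begin{proof}
We regard $\F$ as a subalgebra of the free associative algebra, so it is effective. We use the Shirshov--Witt Theorem in the following form, given by its proof in \cite[Theorem 2.5]{R}. Let $H$ be a subalgebra of a free Lie algebra, and let $H_j$ be the space of its elements of degree at most $j$. If $Y_j$ is a linear basis of $H_j$ modulo $H_j\cap\langle H_{j-1}\rangle$, then $\bigcup_jY_j$ freely generates $H$. In particular, if $H\subseteq\F$ contains $\ov x_m$, then $\ov x_m$ is part of a free generating set for $H$.

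Let $\gamma(\ov u)$ be the conjunction, over all $l$ and all maps $\varphi:\F_m\to\F_l$, of
\[
(\forall\ov v)\,\big[(\ov u=\ov t_\varphi(\ov v)\ \&\ \ind(\ov v))\to\text{``$m\leq l$ and $\varphi$ extends to an automorphism of $\F_l$''}\big].
\]
The quoted condition is c.e., so $\gamma$ is computable $\Pi_2$. Taking $H=\langle\ov v\rangle$ above, we see that $\gamma$ is true of $\ov x_m$. Taking $\ov v=\ov x_l$, we see that it defines the orbit. Lemma \ref{scott} gives the Scott sentence.

For completeness, we apply Corollary \ref{crit} to
\[
a=z_3-[y_3,z_3]+[y_1,z_1]+[y_2,z_2],
\]
where the $y_i$ and $z_i$ are distinct generators. Let $\pi_j$ be the endomorphism $y_3\mapsto(\mathrm{ad}\,y_1)^jy_2$. Order associative words by length and then lexicographically, with $y_1>y_2$. The leading word of $\pi_j(y_3)$ is $y_1^jy_2$. Replacing $y_3$ by $y_1^jy_2$ is injective on words of length less than $j$. Therefore, $\pi_j$ is injective on elements of degree less than $j$. It follows that any existential formula true of $a$ is true of $\pi_j(a)$ for large $j$.

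The operator $\mathrm{ad}\,\pi_j(y_3)$ is an associative polynomial in $\mathrm{ad}\,y_1$ and $\mathrm{ad}\,y_2$ with no constant term. So, for some $v_1,v_2\in\langle y_1,y_2,z_3\rangle$,
\[
\pi_j(a)=z_3+[y_1,z_1-v_1]+[y_2,z_2-v_2].
\]
This is the image of $z_3$ under the automorphism $z_3\mapsto z_3+[y_1,z_1]+[y_2,z_2]$, followed by the automorphism $z_1\mapsto z_1-v_1$, $z_2\mapsto z_2-v_2$. Hence, $a$ satisfies all universal formulas true of $x_0$.

Finally, consider the Lie algebra $kh\oplus ke$ with $[h,e]=e$, and its quotient $kh$. Let $\lambda:\F\to kh$ send $y_3$ to $h$ and the other generators to $0$. Then $\lambda(a)=0$. If $a$ were part of a basis, some lift of $\lambda$ would send $a$ to $e$. However, every lift sends $y_3$ into $h+ke$ and the other generators into $ke$, so it sends $a$ to $0$.
\end{proof}

\section{Sharpness}

\subsection{Varieties at every finite level}

\begin{prop}
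For each $n\geq1$, there is a finitely based variety whose free algebra $\F$ is effective, has a computable $\Pi_{n+3}$ Scott sentence, and has $m$-complete $\Pi^0_{n+3}$ index set.
\end{prop}

\begin{proof}
For a sequence $c=(c_0,c_1,\ldots)$, let $c^{(j)}$ be the tuple of the $c_i$ with $i\leq j$ and $i\equiv j\pmod 2$, in increasing order of index. The language has operations $h_0,\ldots,h_n$, where the arity of $h_i$ is the length of $c^{(i+1)}$. A \emph{ladder} is a sequence $(c_0,\ldots,c_j)$, with $0\leq j\leq n+1$, such that
\[
c_i=h_i(c^{(i+1)})\quad\text{for all }i<j.
\]
Such a ladder is determined by $j$ and $c^{(j)}$. Our axioms say that for each $j\leq n+1$, every tuple of the right length occurs as $c^{(j)}$ in a ladder. The missing entries are given by terms, so these axioms are finitely many identities.

A \emph{partial system} is a set with a family of sequences of length at most $n+2$, again called ladders. We require that the family contain all sequences of length $1$, that it be closed under nonempty initial segments, and that each member $(c_0,\ldots,c_j)$ be determined by $j$ and $c^{(j)}$. The algebras in our variety correspond exactly to the partial systems in which every possible $c^{(j)}$ has a ladder.

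We complete a partial system by steps of the following kind. Suppose $c^{(j)}$ has no ladder, and either $j=1$ or $c^{(j-2)}$ has a ladder $(c_0,\ldots,c_{j-2})$. We add a new element $c_{j-1}$, with the ladders $(c_{j-1})$, $(c_0,\ldots,c_{j-1})$, and $(c_0,\ldots,c_j)$. We declare $(c_0,\ldots,c_{j-1})$ to be \emph{marked}. The result is again a partial system. Any ladder-preserving function into an algebra of the variety extends uniquely through the step. Therefore, if we start with the set $X$ and perform all possible steps in an effective order, we obtain the free algebra $\F$, and it is effective.

In $\F$, the unmarked ladders of length at least $2$ are exactly the ladders $(c_0,\ldots,c_j)$ from these steps. Hence, no ladder of length $n+2$ is marked, and a shorter ladder is marked iff it has an unmarked extension by one entry. (The ladders thus form trees like those of Hirschfeldt and White \cite{HW}.) By induction on $i\geq1$, the marked ladders of length $n+2-i$ are defined by a finitary $\Sigma_i$ formula. An element is in $X$ iff it is not the last entry of a marked ladder. So, $X$ is defined by a finitary $\Pi_{n+1}$ formula. It follows that $X$ is the only basis, and Lemma \ref{scott} gives the Scott sentence.

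For completeness, we show that $\G_n\neq\G_{n+1}$. For $i\leq n$, take the ladder $(c_0,\ldots,c_{i+1})$ in which $c^{(i+1)}$ is an initial segment $\ov x_l$ of $X$. Let $\varphi_i:\F_m\to\F_l$ send $\ov x_m$ to $c^{(i)}$. By the axioms, each $\varphi_{i+1}\varphi_i$ is an inclusion.

We claim that $\widehat\varphi_n$ is injective. Take the ladder $(c_0,\ldots,c_n)$ in $\F$ with $c^{(n)}=\ov x_m$. Add to $\F$ a new element $c_{n+1}$, with the ladders $(c_{n+1})$ and $(c_0,\ldots,c_{n+1})$. This gives a partial system, which we complete to an algebra $\mathcal{A}\supseteq\F$. Let $\chi:\F\to\mathcal{A}$ send $\ov x_l$ to $c^{(n+1)}$, and $x_{l+j}$ to $x_{m+j}$. Then $\chi\widehat\varphi_n$ is the inclusion of $\F$ in $\mathcal{A}$, and the claim follows.

Therefore, $\widehat\varphi_{n-1}\in\G_1$, and so $\widehat\varphi_0\in\G_n$. However, $\varphi_0(x_0)=h_0(x_0)$ is not in $X$, so $\varphi_0$ does not extend to an automorphism. By Lemma \ref{auto}, $\G_n\neq\G_{n+1}$, and Proposition \ref{hard} applies.
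\end{proof}

\subsection{The extra quantifier}

Let $K$ be the halting set, let $p_i$ be the $i$th prime, and let $R=\mathbb{Z}[1/p_i:i\in K]$. This is a principal ideal domain. It is a c.e.\ subring of $\mathbb{Q}$, so listing it without repetition makes it a computable ring. Free modules over such rings were studied, from the point of view of effective categoricity, by Downey and Melnikov \cite{DM}.

\begin{prop}
The free $R$-module $\F$ on $X$ is effective and has a $\Pi_3$ Scott sentence, while $I(\F)$ is $m$-complete $\Pi^0_4$.
\end{prop}

\begin{proof}
Effectiveness is clear. A tuple is part of a basis iff it is independent and spans a pure submodule. This is a $\Pi_1$ condition, so Lemma \ref{scott} gives a $\Pi_3$ Scott sentence. By Theorem \ref{main}, $I(\F)$ is $\Pi^0_4$.

For completeness, let $S$ be $\Pi^0_4$. There are uniformly $\Sigma^0_2$ sets $V_{\nu,e}$ such that $\nu\in S$ iff $V_{\nu,e}$ is finite for all $e$. Pairing each member with the least stage from which its approximation is always positive, we get uniformly $\Pi^0_1$ sets $C_{\nu,e}$ of the same sizes. Let $g_{\nu,e}$ be uniformly computable $1-1$ reductions of $C_{\nu,e}$ to $\omega-K$.

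Let $A_{\nu,e}$ be the $R$-submodule of $\mathbb{Q}$ generated by the numbers $1/p_j$, for $j$ in the range of $g_{\nu,e}$. If $C_{\nu,e}$ is finite, then $A_{\nu,e}\cong R$. Otherwise, the element $1$ is divisible by infinitely many non-associate primes of $R$, so $A_{\nu,e}$ does not embed in $\F$. The modules $\bigoplus_eA_{\nu,e}$ are uniformly c.e.\ submodules of a computable $\mathbb{Q}$-vector space, so they have uniformly computable copies. We have $\bigoplus_eA_{\nu,e}\cong\F$ iff $\nu\in S$.
\end{proof}

\end{document}
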